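# The Exact Rate Storage Tradeoff for Data Shuffling with Large Coded Storage

Claude

*Autonomous unpublished manuscript*

**Abstract.** In data shuffling, $K$ workers, each with room for $M$ batches of a data set, must obtain arbitrary new batches over a shared link in every epoch. Attia and Tandon, and Elmahdy and Mohajer, determined the optimal worst-case rate when the workers store uncoded bits. We remove this restriction. For every $K\ge3$ and every batch size, we give a scheme with coded storage that beats the uncoded optimum at every non-integer $M$ between $1$ and $K-1$. Lower bounds valid for arbitrary codes then give the exact tradeoff for $M\ge K-1-\frac1{K-1}$ and for $M\le 1+\frac1{K-1}$. For decentralized shuffling, where the workers themselves transmit, we obtain the exact tradeoff for $M\ge K-1-\frac1{K-1}$, and it again lies below the uncoded one. For three workers, both problems are solved at every storage size.

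## I. Introduction

Distributed learning algorithms repeatedly reshuffle their training data among the workers. Lee et al. [3] showed that spare storage at the workers reduces the resulting traffic through coded multicasting, much as it does in coded caching [2]. Shuffling differs from caching in two ways. A worker must keep its current batch in full, and it must refresh its storage using only what it has heard.

The $(N,K)$ shuffling network has $N=KL$ independent, uniformly distributed data points $W_1,\dots,W_N$ of $F$ bits each, and workers $U_1,\dots,U_K$. In each epoch, $U_k$ owns $L$ points, which form its batch $\mathcal B_k$. Its storage $Z_k$ is an arbitrary function of the data. We measure entropy in units of $LF$ bits and require

$$H(Z_k)\le M,\qquad H(\mathcal B_k\mid Z_k)=0, \tag{1}$$

where $1\le M\le K$. A new partition into batches $\mathcal B'_1,\dots,\mathcal B'_K$ is then announced. In the delivery phase a signal $X$ is broadcast, and in the update phase each worker forms its new storage $Z'_k$. These satisfy

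$$H(\mathcal B'_k\mid Z_k,X)=0,\qquad H(Z'_k\mid Z_k,X)=0, \tag{2}$$

and (1) must hold again in the next epoch. All maps may depend on the partitions announced so far, but not on later ones.

In the *centralized* network [4], a master who knows all the data sends $X$, with $H(X)\le R$. In the *decentralized* network [8], $X=(X^{(1)},\dots,X^{(K)})$, where $X^{(k)}$ is a function of $Z_k$ and $\sum_kH(X^{(k)})\le R$. A pair $(M,R)$ is achievable if, for some $F$, a scheme meets these conditions in every epoch of every sequence of partitions. The lower boundaries of the closures of the achievable sets are denoted by $R^*(M)$ and $R_d^*(M)$, respectively. Both are convex, by memory sharing.

Attia and Tandon solved the centralized problem without spare storage [5], and for $K\le3$ with uncoded storage [4]. Their general lower bound [6] and the scheme of Elmahdy and Mohajer [7] show that the optimal rate under uncoded storage is

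$$R_u(M)=\text{the linear interpolation of the points }\Big(m,\frac{K-m}{m}\Big),\quad m=1,\dots,K. \tag{3}$$

Wan et al. [8] showed that the optimal decentralized rate under uncoded storage is $\frac K{K-1}R_u(M)$ when $M\ge K-2$. A cut-set argument as in [4] gives $R^*=R_u$ at $M=1$ and for $M\ge K-1$. For $1<M<K-1$, these works leave undecided whether coded storage helps, even with three workers. Table I lists these results together with ours.

| Work | Network and storage | Range of $M$ | Optimal rate |
|---|---|---|---|
| [6], [7] | centralized, uncoded | $[1,K]$ | $R_u(M)$ |
| [8] | decentralized, uncoded | $[K-2,K]$ | $\frac K{K-1}R_u(M)$ |
| This paper | centralized, arbitrary | $[1,\frac K{K-1}]$ | $(K-1)(2-M)$ |
| This paper | centralized, arbitrary | $[\frac{K(K-2)}{K-1},K-1]$ | $\frac{1}{K-2}\big(K-\frac1{K-1}-M\big)$ |
| This paper | decentralized, arbitrary | $[\frac{K(K-2)}{K-1},K-1]$ | $\frac{K}{(K-1)(K-2)}\big(K-\frac1{K-1}-M\big)$ |

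*Table I. Exact tradeoffs for data shuffling.*

In coded caching, coding across files is known to help [9]–[11]. Our starting point is the large-cache scheme of Kumar, Rai and Jacob [1]. There, a user stores one sum over all the files. Since every file is requested by someone, a packet that serves the other users also cancels the unwanted terms of this sum. Their converse chains together the broadcasts for cyclically shifted demands. Shuffling suits both ideas, because every point is always assigned to someone.

We also use maximum distance separable parities as in [10], and the relabelling of subfiles from [4]. Our subfiles are elements of an exterior power, a tool familiar from regenerating codes [13]. A related placement by polynomials was used for hotplug caching in [14].

We prove the following for all $K\ge3$ and $L\ge1$.

- The pairs $\big(\frac{sK}{K-1},\frac{K-1-s}{s}\big)$, $s=1,\dots,K-2$, are achievable in the centralized network. Hence $R^*(M)<R_u(M)$ for every non-integer $M\in(1,K-1)$.
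- The pairs with $s=1$ and $s=K-2$ are optimal among all codes. This determines $R^*(M)$ for $M\le\frac K{K-1}$ and for $M\ge\frac{K(K-2)}{K-1}$.
- In the decentralized network, $R_d^*(M)=\frac K{K-1}R^*(M)$ for $M\ge\frac{K(K-2)}{K-1}$, and for all $M$ when $K=3$.

We write $[n]=\{1,\dots,n\}$. All arithmetic on data is in characteristic two.

## II. Example Networks

Two small centralized networks show where coding helps and where it does not.

### A. The (3,3) Shuffling Network

Let $U_1,U_2,U_3$ own the points $A,B,C$. Each point is cut into two halves, labelled by the two workers that do not own it. The workers store

$$Z_1=(A,\;B^1+C^1),\qquad Z_2=(B,\;A^2+C^2),\qquad Z_3=(C,\;A^3+B^3),$$

so $M=\frac32$. Suppose that the new batches are $(B,C,A)$. The master sends

$$X=(A^2+B^3,\;A^2+C^1).$$

Each worker knows one of $A^2,B^3,C^1$ and so learns all three. Worker $U_1$ thus has $B^3$, and it obtains $B^1$ by removing $C^1$ from its stored sum. The other two workers decode in the same way. The reverse cycle is symmetric. If two workers exchange their points, the master sends the sum of those two points. The rate is at most $1$ in every case.

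For the update, when a point moves, the half labelled by its new owner takes the label of its old owner. Each stored sum then changes only in terms that belong to the old or new point of that worker, and the worker knows both. In the cycle above, $U_1$ replaces $B^1+C^1$ by $A^3+C^1$. This proves the following.

**Lemma 1.** *The pair $(\frac32,1)$ is achievable in the $(3,3)$ network.*

Uncoded storage needs $R_u(\frac32)=\frac54$. The next lemma shows that no code does better than rate $1$.

**Lemma 2.** *In the $(3,3)$ network, every achievable pair satisfies $2M+2R\ge5$.*

*Proof.* Let $X$ and $X'$ serve the new batches $(B,C,A)$ and $(C,A,B)$. Then

$$\begin{aligned}
2M+2R&\overset{(a)}\ge H(A,B,Z_1,X)+H(A,B,Z_2,X')\\
&\overset{(b)}\ge H(A,B)+H(A,B,Z_1,Z_2,X,X')\overset{(c)}=2+3.
\end{aligned}$$

Here (a) uses (1) and (2), (b) is submodularity, and (c) holds because $Z_2$ and $X$ determine $C$. ∎

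### B. The (4L,4) Shuffling Network

At an integer storage size, coding may give nothing. We have $R_u(2)=1$ for four workers, and an argument in the style of [12] shows that this rate is optimal.

**Lemma 3.** *For $K=4$, every achievable pair satisfies $M+R\ge3$.*

*Proof.* Let $X$ deliver $\mathcal B_2$ to $U_1$ and $\mathcal B_3$ to $U_2$. By (1) and (2),

$$R\ge H(X\mid Z_1)=H(\mathcal B_2\mid Z_1)+H(X\mid Z_1,\mathcal B_2)\ge H(\mathcal B_2\mid Z_1)+H(\mathcal B_3\mid Z_1,Z_2).$$

A shuffle that delivers $\mathcal B_1$ to $U_2$ and $\mathcal B_4$ to $U_1$ similarly gives $R\ge H(\mathcal B_1\mid Z_2)+H(\mathcal B_4\mid Z_1,Z_2)$. Therefore

$$\begin{aligned}
2M+2R&\ge H(Z_1,\mathcal B_2)+H(Z_2,\mathcal B_1)+H(\mathcal B_3,\mathcal B_4\mid Z_1,Z_2)\\
&\ge H(\mathcal B_1,\mathcal B_2)+H(Z_1,Z_2)+H(\mathcal B_3,\mathcal B_4\mid Z_1,Z_2)=2+4,
\end{aligned}$$

where the second step uses submodularity and (1). ∎

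## III. Case I: Centralized Shuffling

Fix $s\in[K-2]$ and put $t=s-1$. We construct a scheme for the pair

$$(M_s,R_s)=\Big(\frac{sK}{K-1},\;\frac{K-1-s}{s}\Big). \tag{4}$$

The scheme uses two sets of coefficients. The first consists of one vector $h_n\in\mathbb F^L$ for each point. For $p\in\mathbb F^L$ and $S\subseteq[N]$, write

$$p(n)=\langle p,h_n\rangle,\qquad V(S)=\{p\in\mathbb F^L:p(n)=0\text{ for all }n\in S\}.$$

**Lemma 4.** *Over every sufficiently large finite field $\mathbb F$ of characteristic two, there are $h_1,\dots,h_N\in\mathbb F^L$ with the following properties.*

*(i) Any $L$ of them are linearly independent.*

*(ii) Let $E,S_1,\dots,S_K\subseteq[N]$ be pairwise disjoint. Suppose that the numbers $x_j=L-|E|-|S_j|$ are nonnegative and sum to $L-|E|$. If $p_j\in V(E\cup S_j)$ and $\sum_jp_j=0$, then every $p_j$ is zero.*

*Proof.* There are finitely many conditions. Each says that a matrix whose entries are polynomials in the $h_n$ has full column rank. It suffices to satisfy each condition separately over $\mathbb F_2$. Each matrix then has a maximal minor that is a nonzero polynomial, and the product of these minors is nonzero at some point of a large enough extension field.

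For (i), use unit vectors. For (ii), assign distinct unit vectors to the elements of $E$, and divide the remaining unit vectors into groups of sizes $x_1,\dots,x_K$. To the elements of $S_j$, assign the remaining unit vectors that lie outside group $j$. These assignments are compatible because the sets are disjoint. Now $V(E\cup S_j)$ is spanned by group $j$, so these spaces are independent. ∎

Part (ii) is needed only in Section IV. Fix such a field with $|\mathbb F|\ge K$, and choose distinct $\alpha_1,\dots,\alpha_K\in\mathbb F$. The second set of coefficients comes from the $(K-2)$-dimensional space

$$G=\Big\{g\in\mathbb F^K:\ \sum_jg(j)=\sum_j\alpha_jg(j)=0\Big\}.$$

For distinct $k,a,b\in[K]$, define $g^k_{ab}\in G$ by

$$g^k_{ab}(k)=1,\qquad g^k_{ab}(a)=\frac{\alpha_k+\alpha_b}{\alpha_a+\alpha_b},\qquad g^k_{ab}(b)=\frac{\alpha_k+\alpha_a}{\alpha_a+\alpha_b},$$

with all other coordinates zero. Its support is exactly $\{k,a,b\}$.

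Let $\Lambda^tG$ be the $t$-th exterior power of $G$, which has dimension $P=\binom{K-2}{t}$. Let $\iota_j$ be contraction with the nonzero functional $g\mapsto g(j)$. Concretely, choose a basis of $G$ in which only the first vector has a nonzero $j$-th coordinate, equal to $1$. Then $\iota_j$ deletes that vector from a wedge product of basis vectors that contains it, and maps the other such products to zero. Thus $\iota_j$ has rank $\frac t{K-2}P$ on $\Lambda^tG$, and

$$\iota_j(g\wedge w)=g(j)\,w+g\wedge\iota_jw. \tag{5}$$

### A. Placement and Delivery Phase

Let $a_n$ be the current owner of $W_n$. Each point consists of $K-1$ subfiles

$$W_n^k\in\Lambda^tG,\qquad k\in[K]\setminus\{a_n\},$$

and we call $k$ the label of the subfile. Define the parities

$$Q_j(p)=\sum_{n:\,a_n\ne j}p(n)\,W_n^j,\qquad p\in\mathbb F^L. \tag{6}$$

Worker $U_j$ stores the items in Table II. Stage 2 already determines $\iota_jQ_j(p)$. Each parity therefore costs only $\dim\ker\iota_j=(1-\frac t{K-2})P$ further symbols.

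| Stage | Content | Number of symbols |
|---|---|---|
| 1 | $W_n$, for $a_n=j$ | $L(K-1)P$ |
| 2 | $\iota_jW_n^k$, for $a_n\ne j$ and all labels $k$ | $L(K-1)^2\frac t{K-2}P$ |
| 3 | $Q_j(p)$, for $p$ in a basis of $\mathbb F^L$ | $L(1-\frac t{K-2})P$ |

*Table II. Storage of $U_j$.*

Dividing by the batch size $L(K-1)P$ gives

$$M=1+\frac{(K-1)t}{K-2}+\frac{K-2-t}{(K-1)(K-2)}=\frac{(t+1)K}{K-1}=M_s.$$

Now let $a'_n$ be the new owner of $W_n$. A point that does not move still appears in the parities of the other workers, so such points need some care. We define a *destination* $b_n$ for each point, starting from $b_n=a'_n$. As long as two points with different owners both satisfy $b_n=a_n$, we exchange their destinations.

At the end, each worker is the destination of $L$ points, and $b_n=a'_n$ for every point that really moves. All points of

$$E=\{n:b_n=a_n\}$$

have the same owner, which we call $e$. If $E$ is empty, $e$ is arbitrary. Put $f=|E|$ and

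$$I_j=\{n\notin E:b_n=j\}.$$

It suffices for $U_j$ to decode the points in $I_j$. We have $|I_j|=L$ for $j\ne e$, and $|I_e|=L-f$.

The pairs $(a_n,b_n)$ are the edges of an $L$-regular bipartite multigraph. By König's theorem, it splits into $L$ perfect matchings. Exactly $f$ of them contain an edge of $E$, and we number these by $i\in[f]$. The other points in these $f$ matchings are called *special*.

For $m\ne e$, let $n(i,m)$ be the special point of matching $i$ with destination $m$. Its owner is neither $e$ nor $m$. Each worker other than $U_e$ owns exactly $f$ special points and is the destination of exactly $f$ of them. For $n=n(i,m)$, fix a bijection

$$\lambda_n:[K]\setminus\{e\}\to[K]\setminus\{a_n\}\quad\text{with}\quad\lambda_n(m)=e.$$

Let $P_e=\mathbb F^L$, and let $P_k=V(E)$ for $k\ne e$. The master forms two kinds of packets in $\Lambda^{t+1}G$:

$$X^k(p)=\sum_{\substack{n\notin E\\ k\notin\{a_n,b_n\}}}p(n)\;g^k_{a_nb_n}\wedge W_n^k,\qquad k\in[K],\ p\in P_k, \tag{7}$$

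$$Y_{i,r}=\sum_{\substack{m\ne e\\ n=n(i,m)}}g^e_{a_nm}\wedge W_n^{\lambda_n(r)},\qquad i\in[f],\ r\in[K]\setminus\{e\}. \tag{8}$$

Let $\mathbf X$ be the column that lists all the $Y_{i,r}$ and, for each $k$, the packets $X^k(p)$ for $p$ in a basis of $P_k$. By Lemma 4(i), its length is

$$(K-1)f+(K-1)(L-f)+L=KL.$$

The master broadcasts $\mathbf C\mathbf X$, where $\mathbf C$ is a $(K-1)L\times KL$ matrix over $\mathbb F$ that we choose below. The rate is

$$R=\frac{(K-1)L\binom{K-2}{t+1}}{L(K-1)\binom{K-2}{t}}=\frac{K-2-t}{t+1}=R_s.$$

### B. Data Recovery by Workers

Fix $j$, and write $x\equiv y$ when $x+y$ can be computed from $Z_j$.

**Lemma 5.** *There are a column $\mathbf w_j$ of $(K-1)L$ elements of $\Lambda^tG$, which includes all subfiles of the points in $I_j$, and a $KL\times(K-1)L$ matrix $\mathbf T_j$ over $\mathbb F$ of full column rank, such that*

$$\iota_j\mathbf X\equiv\mathbf T_j\mathbf w_j. \tag{9}$$

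*Proof.* By (5) and stages 1 and 2,

$$\iota_j(g\wedge W_n^k)\equiv g(j)\,W_n^k.$$

The right side is known to $U_j$ if $a_n=j$ or $g(j)=0$. For $k\ne j$, the only terms of (7) that remain are therefore those with $b_n=j$.

For $k=j$, every term remains, with $g(j)=1$. The points of $E$ do not contribute to $Q_j(p)$, because $p\in V(E)$ if $j\ne e$, and $U_j$ owns them if $j=e$. Hence

$$\iota_jX^j(p)\equiv Q_j(p)+\sum_{n\in I_j}p(n)W_n^j,$$

and stage 3 removes $Q_j(p)$. In both cases,

$$\iota_jX^k(p)\equiv\sum_{n\in I_j,\ a_n\ne k}c_{n,k}\,p(n)\,W_n^k,\qquad c_{n,k}\ne0. \tag{10}$$

For $j\ne e$, the same reasoning applied to (8) gives

$$\iota_jY_{i,r}\equiv c_n\,W_n^{\lambda_n(r)},\qquad n=n(i,j),\quad c_n\ne0. \tag{11}$$

For $j\ne e$, let $\mathbf w_j$ list the subfiles of the points in $I_j$. For $j=e$, let it list those $(K-1)(L-f)$ subfiles together with the $(K-1)f$ elements $\iota_eY_{i,r}$. Equations (10) and (11), with the identity map on the additional entries when $j=e$, define $\mathbf T_j$.

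Suppose that a scalar vector $w$ satisfies $\mathbf T_jw=0$. The rows of the packets $Y_{i,r}$ force its entries at the special points to vanish when $j\ne e$. They force its additional entries to vanish when $j=e$. For each label $k$, at most $L-f$ entries $w_n^k$ remain.

Since $V(E)\subseteq P_k$, equation (10) shows that $\sum_nc_{n,k}w_n^kh_n$ is orthogonal to $V(E)$. It therefore lies in the span of $\{h_n:n\in E\}$. This is a linear relation among at most $L$ distinct vectors $h_n$, so $w=0$ by Lemma 4(i). ∎

The column spaces of $\mathbf T_1,\dots,\mathbf T_K$ all have codimension $L$ in $\mathbb F^{KL}$. They have a common complement. It can be built one vector at a time, because $K$ proper subspaces cannot cover a vector space when $|\mathbb F|\ge K$.

Choose $\mathbf C$ with this complement as its kernel. Then every $\mathbf C\mathbf T_j$ is invertible. Worker $U_j$ applies $\iota_j$ to the broadcast and obtains

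$$\iota_j(\mathbf C\mathbf X)=\mathbf C\,\iota_j\mathbf X\equiv\mathbf C\mathbf T_j\mathbf w_j.$$

It solves for $\mathbf w_j$ and so recovers its new batch.

### C. Storage Update

For every point with $a'_n\ne a_n$, the subfile labelled $a'_n$ is given the label $a_n$. All other labels are kept. We check that $U_j$ can form the contents of Table II for the new owners and labels.

Worker $U_j$ knows in full every point with $j\in\{a_n,a'_n\}$. For any other point, its stage 2 content is unchanged, and the label $j$ stays on the same subfile. The new parity (6) therefore differs from the old one only by terms from points that $U_j$ knows in full. The placement is restored, and the scheme can be repeated in every epoch. We have proved the following.

**Theorem 1.** *For all $K\ge3$, $L\ge1$ and $s\in[K-2]$, the pair $\big(\frac{sK}{K-1},\frac{K-1-s}{s}\big)$ is achievable in the centralized network.*

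**Corollary 1.** *$R^*(M)<R_u(M)$ for every non-integer $M$ with $1<M<K-1$.*

*Proof.* We have $s<M_s<s+1$ and $R_s=K/M_s-1$. The points in (3) lie on the same strictly convex curve $R=K/M-1$. Hence $(M_s,R_s)$ lies strictly below the chord that forms $R_u$ on $[s,s+1]$. Memory sharing with the two ends of the chord gives a strict improvement on all of $(s,s+1)$. ∎

For $L=1$ and $s=K-2$, a suitable basis turns Table II into the pattern of [1], with uncoded symbols, differences and one sum. The saving of one packet in $K$ through $\mathbf C$ is possible because of the batches that the workers own.

### D. Matching Lower Bound

Consider any scheme, centralized or decentralized, at any epoch. Indices of workers and batches are taken modulo $K$. For $l\in[K-1]$, let $X_l$ be the signal that would be sent if every $U_k$ were next assigned $\mathcal B_{k+l}$. Put

$$\rho=\max_{l\in[K-1]}\ \frac1K\sum_{k=1}^KH(X_l\mid Z_k). \tag{12}$$

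In the centralized network, $\rho\le R$. We state the bounds in terms of $\rho$ so that Section IV can use them too. The third bound adapts the cyclic argument of [1].

**Theorem 2.** *Every scheme satisfies*

$$M+(K-1)\rho\ge K, \tag{13}$$

$$(K-1)M+\rho\ge2(K-1), \tag{14}$$

$$M+(K-2)\rho\ge K-\frac1{K-1}. \tag{15}$$

*Proof.* The variables $Z_k,X_1,\dots,X_{K-1}$ determine all the batches, so $K\le M+\sum_lH(X_l\mid Z_k)$. Averaging over $k$ gives (13).

For (14), we have

$$\begin{aligned}
K&\overset{(a)}=H(X_1,Z_k,Z_{k+1},\dots,Z_{k+K-2})\\
&\overset{(b)}\le H(Z_k,X_1)+\sum_{i=1}^{K-2}H(Z_{k+i}\mid\mathcal B_{k+i})\\
&\overset{(c)}\le M+H(X_1\mid Z_k)+(K-2)(M-1),
\end{aligned}$$

where

- (a) holds because these variables are functions of the data and determine every batch;
- (b) uses the chain rule and the fact that $(Z_{k+i-1},X_1)$ determines $\mathcal B_{k+i}$;
- (c) uses (1).

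Averaging over $k$ gives (14).

For (15), fix $n\in[K]$ and $l\in[K-1]$, and put $k=n-l$. Let $\mathcal B_{-n}$ denote all batches except $\mathcal B_n$. Let $X_{-l}$ denote all the signals $X_{l'}$ with $l'\ne l$. Then

$$\begin{aligned}
M+\sum_{l'\ne l}H(X_{l'}\mid Z_k)&\ge H(Z_k,X_{-l})\\
&\overset{(a)}=K-H(\mathcal B_n\mid\mathcal B_{-n},Z_k,X_{-l})\\
&\overset{(b)}\ge K-H(X_l\mid\mathcal B_{-n},Z_k,X_{-l})\\
&\overset{(c)}\ge K-H(X_l\mid\mathcal B_{-n},X_1,\dots,X_{l-1}),
\end{aligned}$$

where

- (a) holds because $(Z_k,X_{-l})$ is a function of the data and determines $\mathcal B_{-n}$;
- (b) holds because $(Z_k,X_l)$ determines $\mathcal B_n$;
- (c) removes conditioning.

For fixed $n$, the entropies in the last line sum over $l$ to $H(X_1,\dots,X_{K-1}\mid\mathcal B_{-n})\le1$. Now sum over both $l$ and $n$. Each term $H(X_{l'}\mid Z_k)$ occurs $K-2$ times, so

$$K(K-1)\big(M+(K-2)\rho\big)\ge K\big(K(K-1)-1\big),$$

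which is (15). ∎

With $\rho$ replaced by $R$, the following achievable pairs meet the bounds with equality:

- $(1,K-1)$ and $(M_1,R_1)$ meet (14);
- $(M_{K-2},R_{K-2})$ and $(K-1,\frac1{K-1})$ meet (15);
- $(K-1,\frac1{K-1})$ and $(K,0)$ meet (13).

The pairs with integer $M$ come from (3). Memory sharing now yields the main result of this section.

**Theorem 3.** *For all $K\ge3$ and $L\ge1$, the exact tradeoff of the centralized network satisfies*

$$R^*(M)=\begin{cases}
(K-1)(2-M), & 1\le M\le\frac K{K-1},\\[4pt]
\dfrac1{K-2}\Big(K-\dfrac1{K-1}-M\Big), & \frac{K(K-2)}{K-1}\le M\le K-1,\\[8pt]
\dfrac{K-M}{K-1}, & K-1\le M\le K.
\end{cases} \tag{16}$$

*For $K=3$, these ranges cover every $M$.*

Together with Lemma 3 and Corollary 1, this also shows that for $K=4$ uncoded storage is optimal exactly when $M\in\{1,2\}\cup[3,4]$.

## IV. Case II: Decentralized Shuffling

We now take $s=K-2$ and show that the workers can deliver the whole column $\mathbf X$ without a master. The placement, the packets and the update are those of Section III. As in the distributed interference alignment of [8], each worker sends combinations of packets that it can evaluate alone.

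Here $t=K-3$, so each packet lies in the one-dimensional space $\Lambda^{K-2}G$. Every $\iota_j$ is injective on this space. Define

$$\mathcal N_j=\{\xi\in\mathbb F^{KL}:\xi^{\mathsf T}\mathbf T_j=0\}.$$

By Lemma 5, $\dim\mathcal N_j=L$. For $\xi\in\mathcal N_j$, equation (9) shows that $U_j$ can compute $\iota_j(\xi^{\mathsf T}\mathbf X)$ from its storage, and hence $\xi^{\mathsf T}\mathbf X$ itself. Worker $U_j$ broadcasts these symbols for $\xi$ in a basis of $\mathcal N_j$. The next lemma shows that the $KL$ transmitted symbols determine $\mathbf X$.

**Lemma 6.** *$\mathbb F^{KL}=\mathcal N_1\oplus\dots\oplus\mathcal N_K$.*

*Proof.* By counting dimensions, it suffices to show that $\xi_j\in\mathcal N_j$ and $\sum_j\xi_j=0$ force every $\xi_j$ to be zero. Identify $\xi_j$ with a tuple $(p_j^1,\dots,p_j^K,y_j)$, where $p_j^k\in P_k$ and

$$\xi_j^{\mathsf T}\mathbf X=\sum_kX^k(p_j^k)+\sum_{i,r}y_j(i,r)\,Y_{i,r}.$$

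By the construction of $\mathbf T_j$, we have $y_e=0$. For every $n\in I_j$ and $k\ne a_n$, equations (10) and (11) give

$$p_j^k(n)=0\qquad\text{if }n\text{ is not special}, \tag{17}$$

$$c_{n,k}\,p_j^k(n)+c_n\,y_j\big(i,\lambda_n^{-1}(k)\big)=0\qquad\text{if }n=n(i,j). \tag{18}$$

First fix $k\ne e$. Let $S_j$ be the set of non-special points in $I_j$ that $U_k$ does not own. By (17), $p_j^k\in V(E\cup S_j)$. Every $I_j$ contains exactly $L-f$ non-special points, so $x_j=L-f-|S_j|$ counts those that $U_k$ does own.

Worker $U_k$ owns $L-f$ non-special points, and none of them is in $E$. Thus $\sum_jx_j=L-f$. Since $\sum_jp_j^k=0$, Lemma 4(ii) gives $p_j^k=0$ for all $j$.

Next let $j\ne e$. By (18) and the previous step, $y_j(i,r)=0$ unless $\lambda_{n(i,j)}(r)=e$, that is, unless $r=j$. The vectors $y_j$ therefore have disjoint supports. They sum to zero, so they all vanish.

Finally, (17) and (18) now give $p_j^e\in V(S'_j)$, where $S'_j=\{n\in I_j:a_n\ne e\}$. For $j\ne e$, the number $L-|S'_j|$ counts the points with owner $e$ and destination $j$. For $j=e$, it equals $f$. These numbers sum to $L$. Lemma 4(ii), with the empty set in place of $E$, gives $p_j^e=0$ for all $j$. ∎

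Every worker thus learns $\mathbf X$, decodes by Lemma 5, and updates its storage as in Section III-C. A batch has $L(K-1)(K-2)$ symbols, which gives the following.

**Theorem 4.** *For all $K\ge3$ and $L\ge1$, the pair $\big(\frac{K(K-2)}{K-1},\frac K{(K-1)(K-2)}\big)$ is achievable in the decentralized network.*

For the lower bound, recall that each worker can compute its own transmission. For every shuffle,

$$\sum_{k=1}^KH(X\mid Z_k)\le\sum_{k=1}^K\sum_{i\ne k}H(X^{(i)})\le(K-1)R.$$

Hence $\rho\le\frac{K-1}KR$. By Theorem 2, $R_d^*(M)$ is at least $\frac K{K-1}$ times the right side of (16).

This bound is met by the pair in Theorem 4, by the pair $\big(K-1,\frac K{(K-1)^2}\big)$ from [8], and by $(K,0)$. It is also met by $(1,K)$, where each worker broadcasts its batch. Memory sharing between consecutive pairs completes the proof of our last result.

**Theorem 5.** *For all $K\ge3$, $L\ge1$ and $M\ge\frac{K(K-2)}{K-1}$, the exact tradeoff of the decentralized network is*

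$$R_d^*(M)=\frac K{K-1}\,R^*(M),$$

*with $R^*$ given by (16). For $K=3$, this holds for every $M$, and the corner points are $(1,3)$, $(\frac32,\frac32)$, $(2,\frac34)$ and $(3,0)$.*

The pair in Theorem 4 lies strictly below $\frac K{K-1}R_u$. By memory sharing, coded storage beats the uncoded optimum of [8] for all $K-2<M<K-1$. For three workers at $M=\frac32$, the rate falls from $\frac{15}8$ to $\frac32$.

## V. Conclusions

Uncoded storage is suboptimal for data shuffling with three or more workers, with or without a master, and for every batch size. Section III gave a scheme that improves on the uncoded optimum at every non-integer $M\in(1,K-1)$, and determined the centralized tradeoff for $M\le\frac K{K-1}$ and $M\ge\frac{K(K-2)}{K-1}$. Section IV determined the decentralized tradeoff on the latter range. Both problems are thereby solved for three workers.

The gain is largest for few workers. At $M=\frac{K(K-2)}{K-1}$, the uncoded rate exceeds the optimum by the factor $1+\frac1{(K-1)^2}$. For $K\ge4$, we have not determined the whole tradeoff outside the stated ranges. In particular, we do not know whether the pairs (4) with $1<s<K-2$ are optimal, or whether coding helps at an integer storage size when $K\ge5$.
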